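\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\S{\mathbf{S}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\ev{\mathrm{ev}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Spaces of spherical polygons with prescribed angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge4$ and every vector of angles, the space of non-coaxial
spherical $n$-gons with these angles is described up to homotopy.
The net of a polygon determines a convex polytope, and the space is homotopy
equivalent to the set of all polygons whose polytope contains the given
vector. No genericity is required of the angles or of the circles.
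The space has finitely many components, none of them compact.
For angles at most $R$, the maximum of its total Betti number has order
$R^{n-3}$, and for $n\ge5$ the components need not be contractible.
For quadrilaterals with non-integer, non-resonant angles, the number of
components is given by a closed formula.
\end{abstract}
\maketitle

\section{Introduction}
A {\sl spherical $n$-gon} $Q$ is a closed disk with a metric of curvature $1$
whose boundary consists of $n$ geodesic {\sl sides} $L_j=[a_{j-1},a_j]$.
The {\sl corners} $a_j$ are numbered counterclockwise, modulo $n$.
Angles at the corners are measured in units of $\pi$ and may be arbitrarily
large. The {\sl developing map} $f$ is an orientation preserving local isometry
from $Q$ to the unit sphere $\S\subset\R^3$. It sends $L_j$ to a great circle
$C_j$, and the preimages of these circles form the {\sl net} of $Q$.
The polygon is {\sl coaxial} if all the circles have a common point.
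For $n\ge3$ this can happen only when some angle is an integer
(Lemma \ref{coaxial}). We study the space $\M(\alpha)$ of non-coaxial $n$-gons
with the angles $\alpha=(\alpha_0,\dots,\alpha_{n-1})$, up to isometry
preserving the labels.

The double of a polygon is a sphere with conic singularities, so this is a part
of the classification problem for spherical metrics surveyed in \cite{ES}.
Triangles were classified in \cite{K,E}, quadrilaterals with an integer angle in
\cite{EG0,EGT1,EGT2}, and those with half-integer angles in \cite{EG1}.
Mondello and Panov \cite{MP} showed that spaces of spherical metrics with
prescribed angles may have many components.

The closest earlier work is that of Gabrielov \cite{G}. He listed the nets of
generic quadrilaterals, those with four distinct circles and no triple
intersection, and showed that the angles of the quadrilaterals with a given net
lie in a pyramid. When the angles are fixed, the quadrilaterals form finitely
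many open curves, called {\sl chains}, along which the net changes at triple
intersections. Counting the chains was left open, except for several families
of angles. The method is an enumeration of nets which is specific to $n=4$.

In this paper that description is extended to all $n\ge4$, all angles, and all
non-coaxial configurations of circles. We associate with a polygon $Q$ a
relatively open convex polytope $\Pi(Q)$ with integer vertices
(Definition \ref{polytope}). It is read off from the faces of the partition of
$\S$ by the circles, and for a generic quadrilateral it is the pyramid of
\cite{G}. Let
$$\N(\alpha)=\{Q \text{ non-coaxial}:\ \alpha\in\Pi(Q)\}.$$
The angles of polygons in $\N(\alpha)$ are not fixed: membership is decided by
linear conditions on $\alpha$ which depend only on the combinatorics of $Q$.
Our main result, Theorem \ref{main}, is that
\begin{quote}
{\sl for every $\alpha$, the inclusion $\M(\alpha)\subset\N(\alpha)$ is a
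homotopy equivalence.}
\end{quote}
It gives a finite simplicial complex homotopy equivalent to $\M(\alpha)$, which
takes the place of the chains of nets.

The space $\M(\alpha)$ is a manifold of dimension $n-3$. As for quadrilaterals,
it has finitely many components, and none of them is compact
(Theorem \ref{open}). However, for $n\ge5$ the components need not be cells.
The largest total Betti number of $\M(\alpha)$ with all $\alpha_j\le R$ has
order exactly $R^{n-3}$, and this order is attained in degree $n-4$
(Theorem \ref{growth}). In Section \ref{section:chains} we return to $n=4$ and
count the chains, and their ends of each kind, for all non-integer angles with
$\pm\alpha_0\pm\alpha_1\pm\alpha_2\pm\alpha_3\notin2\Z$ (Theorem \ref{count}).

The proof of the main result goes as follows. An angle is proportional to the
area of a lune. If area is replaced by another centrally symmetric measure, the
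angles of $Q$ become another point of $\Pi(Q)$, and all points of $\Pi(Q)$ arise
in this way. In Section \ref{section:density} we show that the space of polygons
with given angles does not change when the measure is deformed. The difficulty
is to prevent degeneration, and it is resolved by an estimate which holds
uniformly near all degenerate polygons (Proposition \ref{estimate}).

Several ideas are borrowed. Measuring lunes by an arbitrary measure is
Busemann's construction for Hilbert's fourth problem \cite{B}. The form of
Theorem \ref{main} is suggested by the polytopes of torus orbits \cite{GGMS} and
by the description of planar linkages through stable configurations \cite{KM}.
Duality between motions and stresses is used as in \cite{CDR}.
Theorem \ref{open} combines the Liouville action \cite{TZ} with a theorem of
Gromov \cite{Gr}.

Some questions remain open. Our complex is built on a triangulation of the
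space of configurations of circles. This triangulation depends only on $n$, but
we do not describe it explicitly, and we have no closed formula for the Betti
numbers when $n\ge5$. For $n=4$, Theorem \ref{count} does not tell which ends
belong to the same chain, and resonant angles are covered only by the general
theorems.

\section{Spherical polygons and their polytopes}\label{section:nets}
Orient $C_j$ in the direction of $L_j$. Let $u_j$ be the pole of $C_j$ on its
left, so that $\nu_j=-u_j$ is the outer normal, and let $v_j=f(a_j)$.
The sequence $(u_j,v_j)$ is the {\sl configuration} of $Q$.
If the angle at $a_j$ is $\beta_j$, then
\begin{equation}\label{poles}
u_j\cdot u_{j+1}=-\cos\pi\beta_j,\qquad u_j\times u_{j+1}=v_j\sin\pi\beta_j.
\end{equation}

\begin{df}\label{polytope}
For $x\in\S$ outside the circles, let $\theta_j(Q,x)$ be the number of directions
in $Q$ at $a_j$ which are mapped to the great circle through $v_j$ and $x$.
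It equals $\beta_j$ if $\beta_j$ is an integer. Otherwise, with
$m=\lfloor\beta_j\rfloor$,
\begin{equation}\label{vertex}
\theta_j(Q,x)=\begin{cases}m+1,&(-1)^m(u_j\cdot x)(u_{j+1}\cdot x)>0,\\
m,&(-1)^m(u_j\cdot x)(u_{j+1}\cdot x)<0.\end{cases}
\end{equation}
The vector $\theta(Q,x)\in\Z^n$ depends only on the pair of opposite faces of the
partition of $\S$ containing $\pm x$. The {\sl polytope} $\Pi(Q)$ is the relative
interior of the convex hull of these vectors.
\end{df}

\begin{example}
Four generic circles define seven pairs of opposite faces. If $Q$ is one of the
quadrilateral faces, the seven vectors are $(1,1,1,1)$ and the six permutations
of $(1,1,0,0)$. Thus $\Pi(Q)$ is the pyramid over an octahedron found in \cite{G}.
\end{example}

\begin{lemma}\label{coaxial}
A polygon with $n\ge3$ corners and no integer angles is not coaxial.
\end{lemma}

\begin{proof}
If all circles pass through $\pm w$, then all $v_j$ equal $\pm w$. The function
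$w\cdot f$ extends by reflection to the double of $Q$. The corners and all other
critical points are isolated local extrema, where the gradient has index $1$.
By the Poincar\'e--Hopf theorem there are only two such points, a contradiction.
\end{proof}

\subsection{Deformations of polygons}
Fix $n\ge4$ and $\alpha\in\R^n_{>0}$. Let $k$ be the number of non-integer
$\alpha_j$. If $k\le2$, there are at most two circles, and both $\M(\alpha)$ and
$\N(\alpha)$ are empty. So we assume $k\ge3$.

Let $\Omega$ be the open $k$-dimensional cube of vectors $\beta$ such that
$\beta_j=\alpha_j$ for integer $\alpha_j$, and
$\lfloor\alpha_j\rfloor<\beta_j<\lfloor\alpha_j\rfloor+1$ for the other $j$.
Let $Y$ be the space of polygons with angles in $\Omega$, coaxial or not, with a
chosen developing map. Fixing $(u_0,v_0)$ gives a splitting
$Y=SO(3)\times(Y/SO(3))$, and $\N(\alpha)\subset Y/SO(3)$.

Two sides meeting at an integer corner are mapped to the same circle. Thus the
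non-integer corners divide $\partial Q$ into $k$ arcs, each mapped to one circle.
These $k$ circles and the positions of the integer corners on them are local
coordinates on $Y$. Indeed, triangulate $Q$ by small convex triangles. For a
nearby configuration, move the images of the corners to their new positions and
the images of other boundary vertices to the new circles. The new triangles form
the unique nearby polygon with that configuration. So $Y$ is a manifold of
dimension $n+k$.

Let $V(C)$ be the two-dimensional space of restrictions of linear functions to a
great circle $C$. A tangent vector to $Y$ is given by the velocities $\dot v_j$
and the outer normal velocities $\varphi_j\in V(C_j)$ of the circles. They satisfy
\begin{equation}\label{incidence}
\varphi_j(v_j)=\nu_j\cdot\dot v_j,\qquad
\varphi_{j+1}(v_j)=\nu_{j+1}\cdot\dot v_j,
\end{equation}
and $\varphi_j\nu_j=\varphi_{j+1}\nu_{j+1}$ when $\alpha_j$ is an integer.

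\subsection{Struts}
\begin{df}
The {\sl gap} $\delta=\delta(Q)$ is the least intrinsic distance from a corner to
a side not containing it. If $\delta\le1$, a path realizing this distance is a
{\sl strut}.
\end{df}

By minimality, a strut has no corners in its interior. So it is a geodesic
segment from a corner either to another corner or to an interior point of a
side, its {\sl foot}, where it is orthogonal to that side. The image of a strut is
determined by its initial corner and its terminal corner or side. Hence the
number of struts is bounded in terms of $\alpha$.

Let $e_\gamma(p)$ be the unit tangent vector at an end $p$ of a strut $\gamma$,
pointing away from $\gamma$. Here and below we denote a point of $Q$ and its image
by the same letter. The first variation $d|\gamma|$ of the length is the sum of
two terms: $e_\gamma(v_j)\cdot\dot v_j$ for an end at $a_j$, and $\varphi_j(p)$ for
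a foot $p\in L_j$.

\begin{lemma}\label{compact}
The polygons in $Y$ with $\delta\ge\delta_0>0$ and with angles in a compact subset
of $\Omega$ form a compact set.
\end{lemma}

\begin{proof}
A geodesic leaving a corner into the interior of $Q$ cannot return to a side
containing that corner before its length is $\pi$. Hence, in the double of $Q$,
the balls of radius $\frac13\min(\delta_0,1)$ about the corners are disjoint
standard cones. The area is bounded by the Gauss--Bonnet theorem. Spheres with
$n$ conic points and these two properties form a compact set in the bi-Lipschitz
topology \cite[Section 6]{EMP}. Along a subsequence, the reflections and the
developing maps converge as well, so the limit is the double of a polygon.
A fine triangulation of this polygon is carried to the approximating ones, which
gives convergence in $Y$.
\end{proof}

\section{Angles measured by a density}\label{section:density}

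\begin{df}
A {\sl density} is a smooth positive even function $\rho$ on $\S$ with integral
$2$. The {\sl $\rho$-angles} of $Q$ are the components of
$$\theta^\rho(Q)=\frac12\int_\S\theta(Q,x)\rho(x)\,dx.$$
Let $Y_\rho$ be the set of non-coaxial $Q\in Y$ with $\theta^\rho(Q)=\alpha$.
\end{df}

Thus $\theta_j^\rho$ is the mass, counted with multiplicity, of the lune swept by
the half-circles leaving $v_j$ in the directions of $Q$ at $a_j$. The constant
density $\rho_0$ gives the usual angles, so $Y_{\rho_0}=SO(3)\times\M(\alpha)$.
A density can distribute its mass among the pairs of opposite faces in any
positive proportion. Therefore
\begin{equation}\label{range}
\Pi(Q)=\{\theta^\rho(Q):\ \rho\text{ is a density}\}.
\end{equation}

\begin{thm}\label{invariance}
Let $\rho_{s,t}$ be a smooth family of densities, where $s$ belongs to a closed
ball and $0\le t\le1$. There are diffeomorphisms
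$Y_{\rho_{s,0}}\to Y_{\rho_{s,t}}$ depending continuously on $(s,t)$ and equal to
the identity for $t=0$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Variation of the angles}
For an oriented great circle $C$, a point $p\in C$ and an odd function $h$ on $C$,
put
$$T_p(h)=\int_p^{-p}h\rho\,dl,\qquad \ev_p(h)=h(p),$$
where the integral is taken over the half-circle following $p$. Then
\begin{equation}\label{T}
T_{-p}=-T_p,\qquad dT_p/dl=-2\rho(p)\,\ev_p,
\end{equation}
and reversing the orientation changes the sign of $T_p$. The functionals $T_p$ and
$\ev_p$ form a basis of $V(C)^*$, since a non-zero linear function vanishing at $p$
has constant sign on the half-circle.

At a point of $\partial Q$, we use the superscripts $+$ and $-$ for the outgoing and
incoming parts of the boundary. The lune at $a_j$ is bounded by a half of $C_{j+1}$
starting at $v_j$ and a half of $C_j$ ending there. Hence
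\begin{equation}\label{variation}
d\theta^\rho_j=T^+_{v_j}(\varphi_{j+1})-T^-_{v_j}(\varphi_j).
\end{equation}
At an integer corner, (\ref{incidence}) and $d\theta_j^\rho=0$ together imply
$\varphi_j\nu_j=\varphi_{j+1}\nu_{j+1}$.

For $p,p'\in C$ we have
\begin{equation}\label{J}
(cT_p+c'T_{p'})(\varphi)=\int_C J\varphi\rho\,dl,\qquad J=(ch_p+c'h_{p'})/2,
\end{equation}
where $h_p$ is $1$ on the half-circle following $p$ and $-1$ on the other one.
If, say, $|c|\ge|c'|$, then $J\varphi\ge0$ for a non-zero $\varphi\in V(C)$
vanishing at $p$. So (\ref{J}) vanishes on $V(C)$ only if $J=0$, that is,
$cp+c'p'=0$.

\begin{lemma}\label{submersion}
Fix a Riemannian metric on $Y$ and a compact set $Z\subset Y$ of non-coaxial
polygons. There is $\kappa>0$ such that, for every density $\rho$, the
differential of $\theta^\rho:Y\to\Omega$ at each point of $Z$ has a right inverse
of norm at most $1/(\kappa\min\rho)$. In particular, $Y_\rho$ is a manifold, and
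$\M(\alpha)$ is a manifold of dimension $n-3$.
\end{lemma}

\begin{proof}
Let $(c_j)$ be a unit vector indexed by the non-integer corners. The form
$\sum c_jd\theta^\rho_j$ is a sum of functionals (\ref{J}), one for each of the $k$
circles $C$. If all $J_C$ vanished, the vectors $c_jv_j$ would be equal up to sign,
and $Q$ would be coaxial. Choose unit $\varphi_C\in V(C)$ with
$J_C\varphi_C\ge0$. On this variation the form is at least
$\min\rho\cdot\sum_C\int|J_C\varphi_C|\,dl$. The last sum does not involve $\rho$.
It is a positive continuous function of $Q\in Z$ and of the unit vectors
$(c_j)$, $\varphi_C$, so it is bounded from below.
\end{proof}

\subsection{The main estimate}
Let $\eta$ be a smooth vector field on $\S$ with $\eta(-x)=-\eta(x)$. Put
$\psi_j=\eta\cdot\nu_j$ on $C_j$, and let
$$D_j=T^+_{v_j}(\psi_{j+1})-T^-_{v_j}(\psi_j)$$
be the flux of $\rho\eta$ out of the lune at $a_j$. It vanishes at integer corners.
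In this subsection the constants depend only on $\alpha$, $\rho$ and $\eta$, and are
uniform in compact smooth families of $\rho$ and $\eta$.

\begin{prop}\label{estimate}
There is a constant $A$ such that at every $Q\in Y$ with $\delta\le1$ some tangent
vector $\xi$ satisfies
\begin{equation}\label{system}
d\theta_j^\rho(\xi)=D_j\ \text{ for all }j,\qquad
\bigl|\,d|\gamma|(\xi)\bigr|\le A\delta\ \text{ for all struts }\gamma.
\end{equation}
\end{prop}

We need a way to compare functionals on different circles. For a vector $W$ in the
plane of $C$, put $T_W=|W|\,T_{W/|W|}$ and $T_0=0$. By (\ref{J}) and (\ref{T}), the
map $W\mapsto T_W$ is a bijection of this plane onto $V(C)^*$, and a diffeomorphism
outside the origin.

Given $p\in\S$ and $W\in\R^3$, choose an oriented great circle $C$ through $p$ whose
plane contains $W$, and let $\nu$ be its right normal. Write
$T_W=F\,T_p-b\,\ev_p$ in $V(C)^*$, and define
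$$\Psi(p,W)=(F,b\nu)\in\R\times\R^3,\qquad
\Phi(p,W)=(T_W-F\,T_p+b\,\ev_p)(\eta\cdot\nu).$$
Reversing the orientation changes the signs of $T_W$, $T_p$, $b$ and $\nu$, and
preserves $\Psi$ and $\Phi$. If $W=Fp$, then $\Psi=(F,0)$ and $\Phi=0$ for every
choice of $C$. Thus both functions are well defined.

\begin{lemma}\label{psi}
{\rm(a)} The map $W\mapsto\Psi(p,W)$ is bi-Lipschitz onto its image, and
$W\mapsto\Phi(p,W)$ is Lipschitz, uniformly in $p$.

{\rm(b)} For $H=\Psi$ and for $H=\Phi$,
$$H(p,W)-H(p,W')=H(q,W)-H(q,W')+O(|p-q|\,|W-W'|).$$
\end{lemma}

\begin{proof}
Both functions are odd and homogeneous of degree one in $W$. Let
$W=p\cos r+e\sin r$, where $e$ is a unit tangent vector at $p$. Then $\Psi$ and
$\Phi$ are smooth in $(p,e,r)$. By (\ref{T}),
$T_W=T_p-2r\rho(p)\,\ev_p+O(r^2)$ on smooth odd functions. Since $\nu=e\times p$,
\begin{equation}\label{axis}
\Psi(p,W)=(W\cdot p,\ 2\rho(p)\,W\times p)+O(r^2),\qquad\Phi(p,W)=O(r^2).
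\end{equation}
Each remainder is $r^2$ times a smooth function of $(p,e,r)$. As a function of
$(p,W)$, such a product has Lipschitz first derivatives. So $\partial_W\Psi$ and
$\partial_W\Phi$, which are homogeneous of degree zero, are bounded, continuous for
$W\ne0$, and uniformly Lipschitz in $p$. This proves (b) and the upper bounds in (a).

The map $\Psi(p,\cdot)$ sends the axis $\R p$ onto $\R\times0$. It sends the plane
spanned by $p$ and $e$ onto $\R\times\R(e\times p)$, diffeomorphically outside the
origin. Hence it is a bijection onto $\R\times T_p\S$, with invertible differential
off the axis. On the punctured axis the differential is invertible by (\ref{axis}).
Homogeneity and compactness give the Lipschitz bound for the inverse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
{\sl Step 1. Duality.} Regard $\varphi_j$ and $\dot v_j$ as independent unknowns.
We have to solve (\ref{incidence}) and (\ref{system}). Suppose that, identically in
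these unknowns,
\begin{multline}\label{stress}
\sum_jc_jd\theta_j^\rho=\sum_\gamma\lambda_\gamma d|\gamma|
+\sum_jb_j^+\bigl(\varphi_{j+1}(v_j)-\nu_{j+1}\cdot\dot v_j\bigr)\\
-\sum_jb_j^-\bigl(\varphi_j(v_j)-\nu_j\cdot\dot v_j\bigr),
\end{multline}
and put $\Lambda=\sum|\lambda_\gamma|$. By linear programming duality, it is enough to
prove that every such identity implies
\begin{equation}\label{goal}
\sum_jc_jD_j=O(\delta\Lambda).
\end{equation}

{\sl Step 2. Equilibrium.} Call the corners and the feet of the struts {\sl marked
points}. They divide $\partial Q$ into a bounded number of segments. For a marked
point $p$, let $E_p=\sum\lambda_\gamma e_\gamma(p)$, the sum over the struts ending at
$p$. At a foot, $E_p=\lambda_p\nu$ for a scalar $\lambda_p$. Comparing the terms of
(\ref{stress}) containing $\dot v_j$, and those containing $\varphi_j$, we get
$$E_{a_j}=b_j^+\nu_{j+1}-b_j^-\nu_j,$$
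$$c_{j-1}T_{v_{j-1}}-b^+_{j-1}\ev_{v_{j-1}}-\sum_{\text{feet }p\in L_j}\lambda_p\ev_p
=c_jT_{v_j}-b_j^-\ev_{v_j}\quad\text{in }V(C_j)^*.$$
Assign to the first segment of $L_j$ the functional
$c_{j-1}T_{v_{j-1}}-b^+_{j-1}\ev_{v_{j-1}}$, and subtract $\lambda_p\ev_p$ on passing
each foot $p$. Write the functional of each segment as $T_W$, with $W$ in the plane of
$C_j$. Let $W_p^\pm$ be the vectors of the two segments meeting at $p$. Then
$T_{W_p^\pm}=F_pT_p^\pm-b_p^\pm\ev_p$, with the same $F_p$ on both sides, equal to $c_j$
at $a_j$, and with $b_p^+\nu^+-b_p^-\nu^-=E_p$. In other words,
\begin{equation}\label{jump}
\Psi(p,W_p^+)-\Psi(p,W_p^-)=(0,E_p).
\end{equation}
By Lemma \ref{psi}(a), $W_p^+-W_p^-=O(\Lambda)$.

By the definition of $\Phi$,
$$F_pT_p^\pm(\psi^\pm)=T_{W_p^\pm}(\psi^\pm)+b_p^\pm\nu^\pm\cdot\eta(p)-\Phi(p,W_p^\pm).$$
Subtract the two equalities and sum over all marked points. On the left, a foot gives
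$0$ and $a_j$ gives $c_jD_j$. On the right, the terms $T_W(\psi)$ cancel, as each
segment occurs once with each sign. Thus
\begin{equation}\label{work}
\sum_jc_jD_j=\sum_pE_p\cdot\eta(p)-\sum_p\bigl(\Phi(p,W_p^+)-\Phi(p,W_p^-)\bigr).
\end{equation}
The vectors $e_\gamma$ at the two ends of a strut add up to $O(\delta)$, so the first
sum on the right is $O(\delta\Lambda)$.

{\sl Step 3. Cancellation.} Write $W\approx W'$ if $W-W'=O(\delta\Lambda)$.
A {\sl cluster} is the set of marked points in a connected component of the union, in
$Q$, of all struts and corners. A cluster $G$ has diameter $O(\delta)$, and
$\sum_{p\in G}E_p\approx0$. Fix $q\in G$. By (\ref{jump}) and Lemma \ref{psi}(b),
\begin{equation}\label{cluster}
\sum_{p\in G}\bigl(\Psi(q,W_p^+)-\Psi(q,W_p^-)\bigr)\approx0.
\end{equation}
Let $p'$ be the next point after $p$ along $\partial Q$ in the same cluster (possibly
$p$ itself). We claim that
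\begin{equation}\label{match}
W_p^+\approx W_{p'}^-.
\end{equation}
We use induction on the number of marked points in the open boundary arc from $p$ to
$p'$. If there are none, the two vectors are equal. Otherwise let $p_1$ be the first
one. Different clusters lie in disjoint connected subsets of a disk, so they do not
interlace on its boundary. Hence all points $p_1,\dots,p_m$ of the cluster of $p_1$ lie
in our arc. By induction, $W^+_{p_i}\approx W^-_{p_{i+1}}$ for $i<m$. Now
(\ref{cluster}) for this cluster and Lemma \ref{psi}(a) give
$W_p^+=W^-_{p_1}\approx W^+_{p_m}$. Repeat the argument with the marked point following
$p_m$, and so on, until $p'$ is reached. The number of steps is bounded, and
(\ref{match}) follows.

In the last sum of (\ref{work}), Lemma \ref{psi}(b) allows us to replace the first
argument $p$ by the chosen point $q$ of its cluster, with an error $O(\delta\Lambda)$.
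The terms can then be regrouped into differences $\Phi(q,W_p^+)-\Phi(q,W_{p'}^-)$, each
of which is $O(\delta\Lambda)$ by (\ref{match}). This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
Put $\eta=-\rho^{-1}\nabla\Delta^{-1}\partial_t\rho$. Then
$\partial_t\rho+\operatorname{div}(\rho\eta)=0$, so $\partial_t\theta_j^\rho=-D_j$.
A field $\partial_t+\xi$ preserves the $\rho$-angles if $d\theta_j^\rho(\xi)=D_j$.
We first construct such fields near each point $(s,t,Q)$ with $\theta^\rho(Q)=\alpha$,
so that (\ref{system}) holds at that point if $\delta\le1$.

If $Q$ is not coaxial, take the vector from Proposition \ref{estimate} (any solution of
the equations if $\delta>1$). By Lemma \ref{submersion} it extends to a smooth solution
of the equations in a neighborhood without coaxial polygons.

Suppose that the circles of $Q$ pass through $\pm w$. For a nearby polygon, let $C$ be
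one of its $k$ circles and $p,p'$ the two non-integer corners at the ends of the
corresponding arc. Define $\varphi\in V(C)$ by
$$T_p(\varphi-\psi)=T_{p'}(\varphi-\psi)=0,\qquad \psi=\eta\cdot\nu.$$
Here $\pm p'$ is close to $p$, and we replace $T_{p'}$ by the difference quotient of
$T$ between $p$ and $\pm p'$. By (\ref{T}), it extends smoothly to $\pm p'=p$ with the
value $-2\rho(p)\ev_p$. Let the integer corners slide along $C$ with the tangential
component of $\eta$. This is a smooth solution of the equations. At a coaxial polygon,
$\varphi(w)=\psi(w)$, so all circles follow a point moving with the velocity $\eta(w)$.
Thus the field is tangent to the submanifold of coaxial polygons. Moreover, the
conditions $T_w(\varphi-\psi)=\ev_w(\varphi-\psi)=0$ define $\varphi$ on every circle
through $\pm w$, and $\partial Q$ moves by the field $\eta+(\varphi-\psi)\nu$ on $\S$.
Its second term is smooth in polar coordinates and vanishes at $\pm w$, so this field is
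uniformly Lipschitz. After increasing $A$, (\ref{system}) holds at $Q$.

If $\delta(Q)\le1$, struts of nearby polygons accumulate only to struts of $Q$, together
with the forms $d|\gamma|$. So $\bigl|d|\gamma|(\xi)\bigr|<2A\delta$ for all struts in a
smaller neighborhood. If $\delta(Q)>1$, take a neighborhood where $\delta>1$. A partition
of unity now gives a field which preserves the $\rho$-angles and the coaxial locus, and
satisfies this inequality wherever $\delta\le1$.

Along a trajectory, $\delta$ is locally Lipschitz. If $\delta<1$ and $d\delta/dt$ exists,
it equals $d|\gamma|(\xi)$ for any strut $\gamma$, because $\delta\le|\gamma|$ nearby with
equality at the given moment. Hence $\delta$ stays above $e^{-2A}\min(1,\delta_0)$, where
$\delta_0$ is its initial value, in both directions of time. Since the densities are
bounded and the $\rho$-angles are fixed, the usual angles stay in a compact subset of
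$\Omega$. By Lemma \ref{compact}, the trajectories exist for all $t\in[0,1]$, and the flow
gives the required diffeomorphisms.
\end{proof}

\section{Classification up to homotopy}\label{section:main}

\begin{thm}\label{main}
For every $n\ge4$ and $\alpha\in\R_{>0}^n$, the inclusion $\M(\alpha)\subset\N(\alpha)$ is a
homotopy equivalence. If all $\alpha_j\le R$, where $R\ge1$, these spaces have the homotopy
type of a simplicial complex with at most $A_nR^{n-3}$ simplices, where $A_n$ depends only
on $n$.
\end{thm}

We first construct the complex. The proof is completed at the end of this section.

\subsection{The complex of nets}
Let $X$ be the compact algebraic set of sequences of unit vectors $(u_j,v_j)$ with
$v_j\perp u_j,u_{j+1}$ and with $(u_0,v_0)$ fixed. By Hardt's triviality theorem and the
triangulation theorem \cite[Chapter 9]{BCR}, $X$ has a finite triangulation such that, over
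each open simplex, the circles $C_j$ and the points $v_j$ are carried along by a continuous
family of homeomorphisms of $\S$. We fix one for each $n$.

Let $X(\alpha)$ be the set of non-coaxial configurations which satisfy (\ref{poles}) for
some $\beta\in\Omega$, and whose polytope, computed by (\ref{vertex}), contains $\alpha$.
It is a union of open simplices, and $\N(\alpha)\to X(\alpha)$ is a local homeomorphism.
Composing a developing map with the above homeomorphisms, and pulling back the metric, we
deform a polygon over the whole open simplex. So the preimage of an open simplex in
$\N(\alpha)$ is a disjoint union of its copies, which we call {\sl cells}. The net is
constant on each cell. Write $\sigma\le\sigma'$ if the cell $\sigma$ lies in the closure of
$\sigma'$. Let $\Sigma(\alpha)$ be the simplicial complex whose simplices are the totally
ordered sets of cells.

\begin{lemma}\label{complex}
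The space $\N(\alpha)$ is an absolute neighborhood retract, and it is homotopy equivalent to
$\Sigma(\alpha)$.
\end{lemma}

\begin{proof}
The space is metrizable, finite-dimensional and locally contractible, which gives the first
statement \cite{Hu}. If a cell $\sigma$ lies over a face of a simplex of $X(\alpha)$, then
exactly one cell $\sigma'\ge\sigma$ lies over that simplex, as the projection is a local
homeomorphism. Hence the union of all cells $\sigma'\ge\sigma$ is open and is mapped
homeomorphically onto the open star in $X(\alpha)$ of the image of $\sigma$. This star is
contractible. By McCord's theorems \cite{Mc}, a continuous map to a partially ordered set for
which the preimages of all sets $\{\sigma':\sigma'\ge\sigma\}$ are contractible gives a weak
equivalence with the order complex. Both spaces have the homotopy type of CW complexes.
\end{proof}

\begin{lemma}\label{voronoi}
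The number of $n$-gons with a given configuration and given angles $\beta_j\le R+1$ is
$O(R^{n-3})$, with a constant depending only on $n$.
\end{lemma}

\begin{proof}
We use the Voronoi graph of the double of $Q$, the set of points joined to the set of
corners by at least two shortest segments. By \cite[Section 4]{MP} and
\cite[Proposition 2.3]{EMP}, it has at most $3n-6$ geodesic edges and $n$ faces, which are
disks. At least three shortest segments, of length less than $\pi$, leave each vertex. The
shortest segments from the points of an edge $e$ sweep two congruent triangles with the base
$e$, and these triangles tile the double. Let $w_e$ be their angle at the apex, in radians.
The labeled embedded graph with its reflection has boundedly many combinatorial types. Fix
one of them.

A shortest segment cannot cross $\partial Q$, since its reflection would produce a broken
path of the same length. So a vertex of the graph lying in $Q$ is mapped to a point
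equidistant from three distinct points among the $v_i$ and their reflections in the circles
$C_j$. An edge is mapped to the bisector of two such points. Each edge has a triangle which,
up to reflection, lies in $Q$ or is symmetric about a side. Thus there are boundedly many
possibilities for the images of the vertices of these triangles and for the oriented circles
of their bases. These data determine each $w_e$ modulo $2\pi$. Together with the numbers
$w_e$, they determine $Q$.

The vector $(w_e)$ lies in the convex polytope of positive, reflection invariant weights with
the sum $2\pi\beta_j$ around the $j$-th face. Regard the weights as lengths of edges, and glue
a half-infinite flat cylinder to the boundary of each face. The result is a sphere with $n$
punctures on a circle. This construction is continuous, and it is injective by Strebel's
uniqueness theorem \cite[Section 23]{St}. So the polytope has dimension at most $n-3$. Its
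points are therefore determined by $n-3$ of their coordinates, each of which has $O(R)$
values in a given class modulo $2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A simplex of $\Sigma(\alpha)$ is determined by its smallest cell and by the simplices of $X$
under its cells. A configuration determines the angles in $\Omega$. So the second statement
follows from the first and from Lemmas \ref{complex} and \ref{voronoi}.

Put $\widetilde\N=SO(3)\times\N(\alpha)$. By (\ref{range}), it is the union of all $Y_\rho$.
There is $\tau>0$ such that it is already the union of the $Y_\rho$ with $\rho\ge\tau$.
Indeed, only finitely many polytopes $\Pi(Q)$ occur. So for some $0<\lambda<1$ the point
$(\alpha-\lambda\beta)/(1-\lambda)$ belongs to $\Pi(Q)$ for every $Q\in\widetilde\N$, where
$\beta\in\Pi(Q)$ is the vector of usual angles. If this point is $\theta^{\rho'}(Q)$, then
$Q\in Y_\rho$ for $\rho=\lambda\rho_0+(1-\lambda)\rho'$. Take $\tau=\lambda\rho_0$.

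Let $B$ be a closed ball of any dimension $\ge0$, and let
$g:(B,\partial B)\to(\widetilde\N,Y_{\rho_0})$ be continuous. It is enough to deform $g$, as a
map of pairs, into $Y_{\rho_0}$.

Fix $\varepsilon>0$. For each $s_0\in B$ choose $\rho\ge\tau$ with $g(s_0)\in Y_\rho$, taking
$\rho=\rho_0$ if $s_0\in\partial B$. Then $|\theta^\rho(g(s))-\alpha|<\varepsilon$ near $s_0$.
As $\theta^\rho$ is linear in $\rho$, a partition of unity gives a smooth family of densities
$\rho_s\ge\tau$, equal to $\rho_0$ on $\partial B$, with
$|\theta^{\rho_s}(g(s))-\alpha|<\varepsilon$ for all $s$.

Let $Z$ be a compact neighborhood of $g(B)$ in $Y$ without coaxial polygons. Starting from
$g(s)$, follow for unit time the field $\xi$ of least norm with
$d\theta^{\rho_s}(\xi)=\alpha-\theta^{\rho_s}(g(s))$. By Lemma \ref{submersion}, its norm in $Z$
is at most $\varepsilon/(\kappa\tau)$, where $\kappa$ and $\tau$ do not depend on
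$\varepsilon$. For small $\varepsilon$ we obtain a continuous map $g'$ with
$g'(s)\in Y_{\rho_s}$, equal to $g$ on $\partial B$ and as close to $g$ as we wish. Since
$\widetilde\N$ is an absolute neighborhood retract, $g$ and $g'$ are homotopic in it relative
to $\partial B$.

Finally, apply Theorem \ref{invariance} to $\rho_{s,t}=(1-t)\rho_s+t\rho_0$. It moves $g'(s)$
through the sets $Y_{\rho_{s,t}}\subset\widetilde\N$ into $Y_{\rho_0}$, and keeps the image of
$\partial B$ in $Y_{\rho_0}$.
\end{proof}

\begin{cor}
A non-coaxial $n$-gon with the angles $\alpha$ exists if and only if $\alpha\in\Pi(Q)$ for some
non-coaxial $n$-gon $Q$. Two polygons in $\M(\alpha)$ can be deformed into each other with fixed
angles if and only if their cells are connected in $\Sigma(\alpha)$.
\end{cor}

\section{Components of the space of polygons}\label{section:components}

\begin{thm}\label{open}
For $n\ge4$, the manifold $\M(\alpha)$ has finitely many components, and none of them is compact.
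\end{thm}

\begin{proof}
Finiteness follows from Theorem \ref{main}. Gromov \cite{Gr} proved that $\R^{2d}$, $d\ge1$,
contains no closed embedded exact Lagrangian submanifold. So it suffices to find an injective
immersion of $\M(\alpha)$ into $\R^{2(n-3)}$ on which the Liouville form is exact.

Identify $Q$ with the upper half-plane, with the corners at real points $x_j$, three of them
fixed. The Schwarzian derivative of $f$ is
$$\sum_j\left(\frac{1-\alpha_j^2}{2(z-x_j)^2}+\frac{c_j}{z-x_j}\right),\qquad c_j\in\R.$$
It is determined by the $n-3$ pairs $(x_j,c_j)$ at the free corners. These depend smoothly on
$Q$, since nearby polygons with the same angles can be identified isometrically near the
corners. They determine $f$ up to a linear-fractional transformation. The poles $u_j$ span
$\R^3$, so a transformation taking all $C_j$ to great circles is a rotation, and the same is
true infinitesimally. Hence $Q\mapsto(x_j,c_j)$ is an injective immersion.

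We check that $\sum c_jdx_j$ is exact by the computation used for hyperbolic metrics in
\cite{TZ}. The function $U=\log\bigl(2|f'|/(1+|f|^2)\bigr)$ extends by reflection to the plane
and satisfies $\Delta U+e^{2U}=0$. Near $x_j$, with $r=|z-x_j|$,
$$U=(\alpha_j-1)\log r+h_j-\log(1+r^{2\alpha_j}|g_j|^2),$$
where $h_j$ is harmonic, $g_j$ is holomorphic, and $c_j=-(\alpha_j-1)\partial_xh_j(x_j)$.
Let $P_\varepsilon$ be the disk $|z|<1/\varepsilon$ with the disks $|z-x_j|\le\varepsilon$
removed. Denoting the polar angle by $\chi$, put
\begin{multline*}
I_\varepsilon=\int_{P_\varepsilon}(|\nabla U|^2-e^{2U})
+2\sum_j(\alpha_j-1)\int_{|z-x_j|=\varepsilon}U\,d\chi\\
+4\int_{|z|=1/\varepsilon}U\,d\chi.
\end{multline*}
Differentiate along a smooth loop in $\M(\alpha)$. Let $v$ be the velocity of
$\partial P_\varepsilon$, $\nu$ its outer normal, and $U'=\dot U+v\cdot\nabla U$, which is
bounded there. By the equation for $U$, the derivative of the first term is
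$$2\int_{\partial P_\varepsilon}U'\partial_\nu U+\int_{\partial P_\varepsilon}
\bigl((|\nabla U|^2-e^{2U})\,v\cdot\nu-2(v\cdot\nabla U)\partial_\nu U\bigr).$$
The first integral cancels the derivatives of the other terms of $I_\varepsilon$ up to $o(1)$.
In the second one, over the circle about $x_j$, the purely radial terms give zero. The products
of $(\alpha_j-1)\nabla\log r$ and $\nabla h_j(x_j)$ give
$4\pi(\alpha_j-1)\dot x_j\partial_xh_j(x_j)$, and the rest is $o(1)$. Thus
$\dot I_\varepsilon\to-4\pi\sum c_j\dot x_j$ uniformly, and the integral of $\sum c_jdx_j$ over
the loop is zero.
\end{proof}

\begin{thm}\label{growth}
Let $n\ge4$. If all $\alpha_j\le R$, $R\ge1$, the total Betti number of $\M(\alpha)$ is at most
$A_nR^{n-3}$. For every integer $m\ge1$ there are non-integer angles $\alpha_j\le2n(m+1)+1$ such
that $H_{n-4}(\M(\alpha))$ has rank at least $m^{n-3}$. For $n\ge5$ this is true of a single
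component.
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{main}. For the example, fix
$0<\varepsilon<\pi/(4n)$, and for small $\kappa\ge0$ put
$$d_0=\frac\pi2-\varepsilon,\quad d_1=(n-2)\varepsilon-\kappa,\quad
d_2=\dots=d_{n-2}=\varepsilon,\quad d_{n-1}=\frac\pi2.$$
Let $\alpha_j=1-d_j/\pi$ for $j\ne0$, and $\alpha_0=2n(m+1)+1-d_0/\pi$. By (\ref{poles}), the
spherical distance $d(u_j,u_{j+1})$ equals $d_j$, and the length $\ell_j$ of $L_j$ equals, modulo
$2\pi$, the turning angle at $u_j$ of the path formed by the poles. So
$\ell=(\ell_2,\dots,\ell_{n-2})$ determines the path $u_1,\dots,u_{n-1}$ up to rotation.

The distance between the ends of this path is at least $\varepsilon-\kappa$, with equality
exactly on the set $H=(\pi,0,\dots,0)+2\pi\Z^{n-3}$. For a polygon,
$d(u_1,u_{n-1})\ge d_{n-1}-d_0=\varepsilon$. Hence for $\kappa>0$ we have a map
$\ell:\M(\alpha)\to\R^{n-3}\setminus H$. Divide $[\frac\pi2,\frac\pi2+2\pi m]^{n-3}$ into
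$m^{n-3}$ equal cubes, and let $G$ be the union of their boundaries. Each cube has one point of
$H$ in its interior, and $G$ is connected for $n\ge5$. So it is enough to construct a continuous
section of $\ell$ over $G$.

Let $N$ be the north pole. Put $u_0$, $u_1$ and a point $e$ on the equator, at the longitudes
$0$, $d_0$ and $\pi/2$. First let $\kappa=0$. For $\ell\in G$ we have
$\varepsilon<d(u_1,u_{n-1})<\pi/2$, so a unique rotation of the path about $u_1$ puts $u_{n-1}$ on
the open meridian arc from $e$ to $N$. Then $d(u_{n-1},u_0)=\pi/2$. All of $u_2,\dots,u_{n-1}$ lie
in the open northern hemisphere. Otherwise, for some $2\le j<n-1$,
$$(n-j)\varepsilon\le d(u_1,u_j)\le\varepsilon+d(e,u_j)<\varepsilon+d(u_{n-1},u_j)
\le(n-j)\varepsilon.$$
Since $G$ is compact, the construction and this conclusion remain valid for small $\kappa>0$.

Thus $C_0$ and $C_1$ pass through $N$, while the longitude increases along each of
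$C_2,\dots,C_{n-1}$. Define $v_j$ by (\ref{poles}). Go from $v_1$ to $v_{n-1}$ along these
circles, by arcs of lengths $\ell_2,\dots,\ell_{n-1}$, where $\ell_{n-1}$ is so far defined modulo
$2\pi$. The meridian segments from $N$ to this path sweep an $n$-gon. Its angles at
$a_1,\dots,a_{n-1}$ are as required. Its angle at $N$, in radians, is the total increase of
longitude, which equals $\pi\alpha_0$ modulo $2\pi$. Exactly one choice of $\ell_{n-1}$ makes it
$\pi\alpha_0$, and this choice is continuous in $\ell$. It is positive, because each of the other
$n-3$ arcs increases the longitude by less than $2\pi(m+1)$. This is the required section.
\end{proof}

\section{Chains of spherical quadrilaterals}\label{section:chains}
Let $n=4$. We assume that the angles are non-integer and {\sl non-resonant}:
\begin{equation}\label{resonance}
\pm\alpha_0\pm\alpha_1\pm\alpha_2\pm\alpha_3\notin2\Z.
\end{equation}
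By Theorem \ref{open}, $\M(\alpha)$ is a finite union of open intervals, the chains of \cite{G}.
The {\sl modulus} $K$ of a quadrilateral is the extremal distance between $L_1$ and $L_3$. Put
$$e(a,b;c,d)=\sum_x\left\lfloor\frac{x+1}2\right\rfloor,$$
where the sum is over those $x\in\{a+b,|a-b|\}$ for which $\cos\pi x$ lies strictly between
$\cos\pi(c+d)$ and $\cos\pi(c-d)$.

\begin{thm}\label{count}
At each end of a chain, $K$ tends to $0$ or to $\infty$. The numbers of ends of the two kinds are
\begin{align*}
N_0&=e(\alpha_1,\alpha_2;\alpha_3,\alpha_0)+e(\alpha_3,\alpha_0;\alpha_1,\alpha_2),\\
N_\infty&=e(\alpha_0,\alpha_1;\alpha_2,\alpha_3)+e(\alpha_2,\alpha_3;\alpha_0,\alpha_1).
\end{align*}
The number of chains is $(N_0+N_\infty)/2$.
\end{thm}

We use the classification of triangles \cite{K,E}. A spherical triangle with non-integer angles
$a,b,\sigma$ exists if and only if
\begin{equation}\label{triangle}
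\bigl(\cos\pi\sigma+\cos\pi(a+b)\bigr)\bigl(\cos\pi\sigma+\cos\pi(a-b)\bigr)<0,
\end{equation}
and it is unique. The left side is minus the Gram determinant of the three poles. Let
$r(a,b,\sigma)\le\pi$ be the supremum of the radii of the standard sectors of angle $\sigma$
contained in the triangle at its third corner.

\begin{lemma}\label{flat}
Let $a,b,\sigma_0$ be positive and non-integer, with $-\cos\pi\sigma_0=\cos\pi(a\pm b)$. Then
{\rm(\ref{triangle})} holds on exactly one side of $\sigma_0$. As $\sigma\to\sigma_0$ from that
side, $r(a,b,\sigma)\to\pi$ if and only if
\begin{equation}\label{sigma}
\sigma_0=\pm a\pm b-1-2m\quad\text{for some signs and an integer }m\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The left side of (\ref{triangle}) has a simple zero at $\sigma_0$, which gives the first statement.
Let $f_\sigma$ be the Schwarz function of the circular triangle with the angles $a,b,\sigma$ at
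$0,1,\infty$. It is unique up to linear-fractional transformations, and can be chosen continuous in
$\sigma$. For $\sigma=\sigma_0$ the Gram determinant vanishes, so the three circles have a common
point. There is only one, since otherwise they could be made great circles, contrary to
Lemma \ref{coaxial}.

Normalize the family so that the sides at the third corner lie on lines through $0$, and the common
point for $\sigma_0$ is $\infty$. The remaining circle tends to a line not containing $0$. So the
spherical metric of the triangle is the pullback of $2\varepsilon|dw|/(1+\varepsilon^2|w|^2)$, where
$\varepsilon\to0$. If the third corner is mapped to $\infty$, the triangles contain sectors over a
fixed neighborhood of $\infty$, and $r\to\pi$. If it is mapped to $0$ and $r\to\pi$, the Euclidean
radii of the sectors tend to infinity. The limit triangle then contains a whole infinite sector,
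whose far vertex is a second common point of two adjacent sides. This is impossible.

All sides of the limit triangle are straight, so $f''/f'$ is a real rational function, and
$$f_{\sigma_0}'(z)=\mathrm{const}\cdot z^{\pm a-1}(z-1)^{\pm b-1}P(z)^{-2}$$
with a polynomial $P$ of some degree $m\ge0$. Hence $\pm a\pm b-1-2m$ equals $\sigma_0$ if the third
corner is mapped to $\infty$, and $-\sigma_0$ otherwise. It remains to see that $\sigma_0$ and
$-\sigma_0$ cannot both have this form. If both signs agree in the two expressions, then $\sigma_0$
is an integer. If exactly one agrees, then $a$ or $b$ is an integer. If none agrees, the sum of the
two expressions is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By (\ref{poles}) and (\ref{resonance}), in any configuration with our angles the four circles are
distinct and have no common point. So at most one triple of them is concurrent. Up to rotation there
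are finitely many configurations with a concurrent triple: for the triple $C_1,C_2,C_3$, say, the
product $u_1\cdot u_3$ has two possible values. Along an end of a chain, $\delta\to0$ by
Lemma \ref{compact}. Hence the configuration converges to one with a concurrent triple. We count the
ends for which this triple is $C_1,C_2,C_3$.

Take the two points of $C_1\cap C_3$ as the poles of $\S$, and fix a small $r>0$. Near the end, a
strut joins $L_1$ to $L_3$ over a polar cap of radius $r$, and this cap does not meet $C_0$. The
component of the preimage of the cap containing the strut is separated from $L_0$ by one arc $\gamma$
of its boundary. This arc runs from $L_1$ to $L_3$ over a parallel. Let $\pi\sigma$ be the change of
longitude along it. Cut $Q$ along $\gamma$. Attach a sector of radius $\pi-r$ to the part containing
$a_1,a_2$, and a sector of radius $r$ to the other part. We obtain spherical triangles with the angles
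$(\alpha_1,\alpha_2,\sigma)$ and $(\alpha_3,\alpha_0,\sigma)$.

The number $\sigma$ is the same for all arcs from $L_1$ to $L_3$ over parallels. Indeed, the region
between two such arcs, completed by sectors, is a digon, and the two angles of a digon are equal.
Conversely, $\sigma$ determines the two triangles, and hence $Q$. It varies continuously along the
end, and $\cos\pi\sigma=\pm u_1\cdot u_3$, so it tends to a non-integer limit $\sigma_0$. The Gram
determinant of the first triangle tends to zero, and that of the second does not. Thus
$-\cos\pi\sigma_0=\cos\pi(\alpha_1\pm\alpha_2)$ lies strictly between the numbers
$\cos\pi(\alpha_3\pm\alpha_0)$. As $r$ was arbitrary, Lemma \ref{flat} gives (\ref{sigma}) with
$a=\alpha_1$, $b=\alpha_2$.

Conversely, let $\sigma_0>0$ have these two properties. For $\sigma$ near $\sigma_0$, the second
triangle exists and contains a sector of a fixed radius. On one side of $\sigma_0$ the first triangle
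exists too, and contains a sector of radius tending to $\pi$. Removing sectors of complementary radii
and gluing gives exactly one end. Its quadrilaterals contain annular sectors between $L_1$ and $L_3$
with unbounded ratio of radii, so $K\to0$.

The positive numbers (\ref{sigma}) are $x-1-2m$, where $x=\alpha_1+\alpha_2$ or
$x=|\alpha_1-\alpha_2|$. An admissible $x$ is not an integer, and gives $\lfloor(x+1)/2\rfloor$ of
them. So there are $e(\alpha_1,\alpha_2;\alpha_3,\alpha_0)$ ends for our triple. The other three
triples are obtained by cyclic shifts of the indices, each shift replacing $K$ by $1/K$.
\end{proof}

\begin{example}
Let $\beta=\frac12+\varepsilon$ with a small $\varepsilon>0$. For the angles
$(\beta,\beta,\beta,2m+\beta+\varepsilon)$ we get $N_0=N_\infty=2m+1$, so there are $2m+1$ chains.
For $(\beta,\beta+\varepsilon,\beta,2m+\beta)$ we get $N_0=N_\infty=1$, so there is a single chain.
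Both answers agree with the enumeration of nets in \cite[Section 5]{G}.
\end{example}

\end{document}
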